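# A short proof of the entropy variance formulas for fermionic Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wei found the exact variance of the von Neumann entanglement entropy of a random fermionic Gaussian state, with and without a fixed particle number. Their proof is a long simplification of nested sums, carried out for each of the two models. We give a short proof of both formulas. For a fixed particle number, we use parameter derivatives, one integration by parts, the Christoffel–Darboux formula and one telescoping sum. The other formula then follows from this one by parity.

## 1. The theorem

Write $\psi=\Gamma'/\Gamma$ and $\psi_1=\psi'$. The only identities for these functions that we need are

$$
\psi(z+1)=\psi(z)+\frac1z,\qquad \psi_1(z+1)=\psi_1(z)-\frac1{z^2}. \tag{1}
$$

Let $f(x)=x\ln x+(1-x)\ln(1-x)$. Let $S$ be the entanglement entropy between $m$ modes and the other $n\ge m$ modes of a uniformly random pure fermionic Gaussian state. As in [4], we start from the following descriptions of the law of $S$, found in [1, 2].

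**Case A: arbitrary particle number.** Here $S=-\sum_{i=1}^m f\big(\frac{1+y_i}{2}\big)$, where $y\in(0,1)^m$ has density proportional to

$$
\prod_{i<j}(y_i^2-y_j^2)^2\prod_i(1-y_i^2)^a,\qquad a=n-m. \tag{2}
$$

**Case B: $p$ particles, with $m\le p\le n$.** Here $S=-\sum_{i=1}^m f(x_i)$, where $x\in(0,1)^m$ has density

$$
\rho=\frac1Z\prod_{i<j}(x_i-x_j)^2\prod_i w(x_i),\qquad w(x)=x^a(1-x)^b, \tag{3}
$$

with $a=p-m$ and $b=n-p$. We call (3) the Jacobi ensemble $J(m,a,b)$. The variables used in [4] are $2x_i-1$.

The physical parameters $a,b$ are nonnegative integers. We allow real values.

**Theorem.** *Let $m\ge1$ be an integer and let $a,b>-\frac12$.*

**(A)** *For the density (2), with $n=m+a$,*

$$
\operatorname{Var}S=\frac{m(2m+n-1)}{2m+2n-1}\,\psi_1(m+n)-\sum_{j=0}^{m-1}\psi_1(2n+2j+1). \tag{A}
$$

**(B)** *For the density (3), put $p=m+a$, $q=m+b$, $N=p+q$, $n=N-m$, and*

$$
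r=\frac{mnpq}{N^2(N^2-1)},\qquad \kappa=\frac{m(m+1)(q-p)}{N^2(N+1)},\qquad \delta=\psi(p)-\psi(q).
$$

*Then*

$$
\begin{aligned}
\operatorname{Var}S={}&\Big(\frac{mp}{N}-Nr\Big)\psi_1(p)+\Big(\frac{mq}{N}-Nr\Big)\psi_1(q)-\sum_{j=1}^m\psi_1(n+j)\\
&+r\delta^2+\kappa\delta-\frac{m(m+N+2)}{N^2(N+1)}.
\end{aligned}\tag{B}
$$

### Agreement with the published formulas

These are Propositions 3 and 4 of [4], written more compactly. To see this, put

$$
G(z)=\big(z-\tfrac12\big)\psi_1(2z)+\tfrac12\psi(2z)+\tfrac18\psi_1(z),\qquad F(z)=z\psi_1(z)+\psi(z).
$$

By (1), $G(z+1)-G(z)=\psi_1(2z+1)$ and $F(z+1)-F(z)=\psi_1(z+1)$. So the sum in (A) equals $G(m+n)-G(n)$, and the right side of (A) is

$$
\begin{aligned}
&\big(\tfrac12-m-n\big)\psi_1(2m+2n)+\big(n-\tfrac12\big)\psi_1(2n)
+\Big(\frac{m(2m+n-1)}{2m+2n-1}-\frac18\Big)\psi_1(m+n)\\
&\qquad+\tfrac18\psi_1(n)-\tfrac12\big(\psi(2m+2n)-\psi(2n)\big).
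\end{aligned}
$$

This is Proposition 3. Likewise, the sum in (B) equals $N\psi_1(N)+\psi(N)-n\psi_1(n)-\psi(n)$. This gives Proposition 4, whose coefficients in our notation are

$$
c_0=\frac{mq}N-Nr,\quad c_1=\frac{mp}N-Nr,\quad c_2=r,\quad c_3=-\kappa,\quad c_4=-\frac{m(m+N+2)}{N^2(N+1)}.
$$

### Previous work

The exact means and the limiting variances are due to Bianchi, Hackl and Kieburg [1] in Case A, and to Bianchi, Hackl, Kieburg, Rigol and Vidmar [2] in Case B. Huang and Wei conjectured (A) and proved it for $m=n$ in [3]. They proved (A) and (B) in general in [4].

To my knowledge, [4] is the only previous proof of the full theorem. It expands the one-point and two-point contributions into double and triple sums. It then reduces these sums using six transformation lemmas and about thirty further summation identities.

Huang and Wei [5] later gave a summation-free method for the Hilbert–Schmidt ensemble, which has a Laguerre weight. They named the fermionic Gaussian ensemble as a case where such a method was still wanted. The recent Toda-lattice approach of Huang, Wei, Wei and Forrester [6] treats mean entropies of other ensembles.

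### What is new

The contribution is the proof. It rests on two observations.

1. Writing $f$ in two ways splits the variance in Case B into four covariances. Three are parameter derivatives of simple means. The fourth is such a derivative minus an explicit $2\times2$ determinant.
2. Case A needs no further integrals. Its variance has the same increments as the variance of Case B at half filling; see (20).

No hypergeometric transformation or nested-sum identity is used, and every step can be checked by hand. No result of [3–6] is assumed, and neither are the known formulas for the mean entropy.

Three ideas are borrowed, and each is proved below in the form needed. The device of subtracting a parameter derivative so that the Christoffel–Darboux denominator cancels comes from the Laguerre argument in [5]. The integration by parts is of the kind used by Aomoto [7]. The parity argument reflects the even/odd decomposition of unitary ensembles with an even weight [8, Eq. (2.6)]; see also [9].

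## 2. Standard facts

We use the following textbook facts [10, 11].

**Jacobi polynomials.** Let $P_k$ be the orthonormal polynomials for $w$ on $(0,1)$, with positive leading coefficients. For a function $g$, write $g_{jk}=\int_0^1 gP_jP_k\,w\,dx$. The squared norm $H_k$ of the monic polynomial of degree $k$, and the constant $Z=m!\,H_0\cdots H_{m-1}$, are

$$
H_k=\frac{k!\,\Gamma(k+a+1)\Gamma(k+b+1)\Gamma(k+a+b+1)}{\Gamma(2k+a+b+1)\Gamma(2k+a+b+2)},\qquad
Z=\prod_{j=1}^m\frac{j!\,\Gamma(a+j)\Gamma(b+j)}{\Gamma(m+a+b+j)}. \tag{4}
$$

The three-term recurrence is

$$
xP_k=\alpha_{k+1}P_{k+1}+\beta_kP_k+\alpha_kP_{k-1}, \tag{5}
$$

where $\alpha_0=0$ and $\alpha_k^2=H_k/H_{k-1}$ for $k\ge1$. In particular, (4) gives $\alpha_m^2=r$. The Christoffel–Darboux formula is

$$
(x-y)\sum_{k<m}P_k(x)P_k(y)=\alpha_m\big(P_m(x)P_{m-1}(y)-P_{m-1}(x)P_m(y)\big). \tag{6}
$$

**Linear statistics.** Let $I$ be a set of $m$ degrees, and give $(x_1,\dots,x_m)$ the density proportional to $\det[P_k(x_i)]_{k\in I,\,i\le m}^2\prod_i w(x_i)$. The choice $I=\{0,\dots,m-1\}$ gives $J(m,a,b)$. Define

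$$
M(g)=\mathbb E\sum_i g(x_i),\qquad C(g,h)=\operatorname{Cov}\Big(\sum_i g(x_i),\sum_i h(x_i)\Big).
$$

The points form a determinantal process with kernel $K(x,y)=\sum_{k\in I}P_k(x)P_k(y)$ relative to $w\,dx$. Hence

$$
M(g)=\sum_{k\in I}g_{kk},\qquad C(g,h)=\sum_{k\in I}(gh)_{kk}-\sum_{j,k\in I}g_{jk}h_{jk}. \tag{7}
$$

Equivalently, with $\Delta g=g(x)-g(y)$,

$$
C(g,h)=\frac12\iint \Delta g\,\Delta h\;K(x,y)^2\,w(x)w(y)\,dx\,dy. \tag{8}
$$

## 3. Proof of (B)

We work in $J(m,a,b)$. Put

$$
\bar x=1-x,\qquad \sigma=x\bar x,\qquad u=\ln x,\qquad v=\ln\bar x,\qquad \ell=u-v=f'.
$$

Since $f=v+x\ell=u-\bar x\ell$, bilinearity gives

$$
\operatorname{Var}S=C(u,v)+C(u,x\ell)-C(v,\bar x\ell)-C(x\ell,\bar x\ell). \tag{9}
$$

We will compute these four terms.

### Step 1. Parameter derivatives and integration by parts

Let $D=\partial_a-\partial_b$, with $m$ fixed. For $g$ independent of $a$ and $b$, differentiating the density (3) gives

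$$
C(u,g)=\partial_aM(g),\qquad C(v,g)=\partial_bM(g),\qquad C(\ell,g)=DM(g). \tag{10}
$$

Our functions have at most logarithmic singularities at $0$ and $1$, so dominated convergence justifies these differentiations. Note that $Dp=1$, $Dq=-1$ and $DN=Dn=0$. With $\varepsilon=\frac1p-\frac1q$, it follows that

$$
Dr=r\varepsilon,\qquad D\delta=\psi_1(p)+\psi_1(q).
$$

Next, $(\sigma w)'=\big(a+1-(a+b+2)x\big)w$ and $\frac{\sigma(x)-\sigma(y)}{x-y}=1-x-y$. Therefore

$$
\frac1\rho\sum_i\frac{\partial}{\partial x_i}\big(\sigma(x_i)\rho\big)
=\sum_i\big(a+1-(a+b+2)x_i\big)+2\sum_{i<j}(1-x_i-x_j)
=mp-N\sum_i x_i.
$$

Multiply by $\rho$, or by $\rho\sum_i g(x_i)$ with $g=x$ or $g=f$, and integrate by parts. There are no boundary terms, because $g$ is bounded and $\sigma w$ vanishes at $0$ and $1$. We obtain

$$
M(x)=\frac{mp}{N},\qquad M(\sigma g')=N\,C(x,g). \tag{11}
$$

We also need some matrix entries of $\ell$. Inserting (5) into (7) gives $C(x,g)=\alpha_m g_{m,m-1}$ for any of our functions $g$, since all other terms cancel. Thus

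$$
C(x,x)=r,\qquad \alpha_m\ell_{m,m-1}=C(x,\ell)=DM(x)=\frac mN. \tag{12}
$$

Finally, apply $D$ to the integral defining $H_k$. We have $Dw=\ell w$. The parameter derivative of the monic polynomial has degree less than $k$, so it contributes nothing. Hence

$$
\ell_{kk}=D\ln H_k=\psi(k+a+1)-\psi(k+b+1). \tag{13}
$$

In particular, $\ell_{m-1,m-1}=\delta$ and $\ell_{mm}=\delta+\varepsilon$.

### Step 2. The first three terms of (9)

By (4),

$$
C(u,v)=\partial_a\partial_b\ln Z=-\sum_{j=1}^m\psi_1(n+j). \tag{14}
$$

For the next two terms we compute $M(x\ell)$. Put $s_0=0$ and $s_k=k/(2k+a+b)$ for $k\ge1$. In the ensemble with $k$ points, (11) and (12) say that

$$
\sum_{j<k}\beta_j=(k+a)s_k,\qquad \sum_{j<k}(1-\beta_j)=(k+b)s_k,\qquad \alpha_k\ell_{k,k-1}=s_k. \tag{15}
$$

The last equality and (5) give $(x\ell)_{kk}=\beta_k\ell_{kk}+s_k+s_{k+1}$. Define

$$
T_k=s_k\big[(k+a)\psi(k+a+1)+(k+b)\psi(k+b+1)-1\big].
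$$

Then $T_0=0$, and by (1),

$$
T_{k+1}=s_{k+1}\big[(k+1+a)\psi(k+a+1)+(k+1+b)\psi(k+b+1)+1\big].
$$

Subtracting, and using (15) and (13), we find

$$
\begin{aligned}
T_{k+1}-T_k&=\beta_k\psi(k+a+1)+(1-\beta_k)\psi(k+b+1)+s_k+s_{k+1}\\
&=(x\ell)_{kk}+\psi(k+b+1).
\end{aligned}
$$

Summing over $0\le k<m$ gives

$$
M(x\ell)=\frac mN\big[p\psi(p)+q\psi(q)+1\big]-\sum_{j=1}^m\psi(b+j).
$$

Applying $\partial_a$ yields the first of the two formulas

$$
C(u,x\ell)=\frac{mp}{N}\psi_1(p)+\frac{m(q\delta-1)}{N^2},\qquad
-C(v,\bar x\ell)=\frac{mq}{N}\psi_1(q)-\frac{m(p\delta+1)}{N^2}. \tag{16}
$$

The second follows by the reflection $x\mapsto1-x$. It exchanges $u$ with $v$ and $p$ with $q$, and it changes the signs of $\ell$ and $\delta$.

### Step 3. The last term of (9)

The following two identities hold for any function $\ell$, as one sees by expanding:

$$
\begin{aligned}
\Delta(x\ell)\,\Delta(\bar x\ell)&=\Delta(\sigma\ell)\,\Delta\ell-(x-y)^2\,\ell(x)\ell(y),\\
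\Delta x\;\Delta\big((2x-1)\ell\big)&=-\Delta\sigma\,\Delta\ell+(x-y)^2\big(\ell(x)+\ell(y)\big).
\end{aligned}
$$

Insert them into (8). By (6), the terms containing $(x-y)^2$ factor into one-dimensional integrals. By (12) and (13), their values are

$$
\begin{aligned}
\tfrac12\iint (x-y)^2K^2\,\ell(x)\ell(y)\,w(x)w(y)\,dx\,dy
&=r\big(\ell_{mm}\ell_{m-1,m-1}-\ell_{m,m-1}^2\big)=r\delta(\delta+\varepsilon)-\frac{m^2}{N^2},\\
\tfrac12\iint (x-y)^2K^2\big(\ell(x)+\ell(y)\big)w(x)w(y)\,dx\,dy
&=r\big(\ell_{mm}+\ell_{m-1,m-1}\big)=r(2\delta+\varepsilon).
\end{aligned}
$$

The other terms are covariances with $\ell$, so (10) gives

$$
\begin{aligned}
C(x\ell,\bar x\ell)&=DM(\sigma\ell)-r\delta(\delta+\varepsilon)+\frac{m^2}{N^2},\\
C\big(x,(2x-1)\ell\big)&=-DM(\sigma)+r(2\delta+\varepsilon).
\end{aligned}\tag{17}
$$

The second line determines the mean needed in the first. By (11) and (12), $M(\sigma)=Nr$, so $DM(\sigma)=Nr\varepsilon$. Also $2f=u+v+(2x-1)\ell$, and

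$$
C(x,u+v)=(\partial_a+\partial_b)\frac{mp}N=\frac{m(q-p)}{N^2}.
$$

Since

$$
\frac{m(q-p)}{N^2}-(N-1)r\varepsilon=\frac{m(q-p)}{N^2}\Big(1-\frac n{N+1}\Big)=\kappa, \tag{18}
$$

we get $2C(x,f)=2r\delta+\kappa$. Now (11) with $g=f$ gives

$$
M(\sigma\ell)=N\,C(x,f)=Nr\delta+\frac{m(m+1)(q-p)}{2N(N+1)}.
$$

Apply $D$ and substitute into the first line of (17):

$$
C(x\ell,\bar x\ell)=Nr\big(\psi_1(p)+\psi_1(q)\big)+(N-1)r\varepsilon\delta-r\delta^2-\frac{m(m+1)}{N(N+1)}+\frac{m^2}{N^2}. \tag{19}
$$

### Step 4. Adding the terms

Insert (14), (16) and (19) into (9). The trigamma terms and the term $r\delta^2$ appear exactly as in (B). The coefficient of $\delta$ is $\kappa$, by (18). The remaining terms are

$$
-\frac{2m}{N^2}-\frac{m^2}{N^2}+\frac{m(m+1)}{N(N+1)}=-\frac{m(m+N+2)}{N^2(N+1)}.
$$

This proves (B). ∎

## 4. Proof of (A)

Fix $a$. Let $U_m$ be the variance of $S$ under (2), and let $W_k$ be the variance of $S$ in $J(k,a,a)$. Put $U_0=W_0=0$.

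### Step 1. Parity

We claim that

$$
U_{m+1}-U_m=W_{2m+1}-W_{2m}\qquad(m\ge0). \tag{20}
$$

Take $b=a$, so that $P_k(1-x)=(-1)^kP_k(x)$. Give the variables $y_i$ in (2) independent uniform signs, and put $x_i=(1+y_i)/2$. The signs do not change $S$, because $f(1-x)=f(x)$.

As $P_{2j}(x)$ is a polynomial of degree $j$ in $(2x-1)^2$, the product $\prod_{i<j}(y_i^2-y_j^2)$ is a constant multiple of $\det[P_{2j}(x_i)]_{0\le j<m,\,i\le m}$. Thus $U_m$ is $C(f,f)$ for the set of degrees $I=\{0,2,\dots,2m-2\}$. Similarly, $W_{2m}$ is $C(f,f)$ for $I=\{0,1,\dots,2m-1\}$.

Each side of (20) is therefore the change in $C(f,f)$ when the degree $2m$ is added to $I$. By (7), this change is

$$
(f^2)_{2m,2m}-(f_{2m,2m})^2-2\sum_{j\in I}(f_{j,2m})^2.
$$

By symmetry, $f_{j,2m}=0$ for odd $j$. So the change is the same for both sets, which proves (20).

### Step 2. Telescoping

For $k\ge1$, put $z=k+a$ and

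$$
e_k=\frac{k(3k+2a-2)}{4(2k+2a-1)},\qquad E_k=e_k\,\psi_1(k+a).
$$

Set $E_0=0$. In terms of $z$,

$$
e_k=\frac{k(k+2z-2)}{4(2z-1)},\qquad e_{k+1}-\frac14=\frac{k(k+2z+2)}{4(2z+1)}.
$$

The sum of these two fractions is $k(2z^2+kz-1)/(4z^2-1)$. Apply (B) to $J(k,a,a)$, where $p=q=z$, $N=2z$ and $\delta=0$:

$$
\begin{aligned}
W_k+\sum_{j=k+1}^{2k}\psi_1(2a+j)
&=\frac{k(2z^2+kz-1)}{4z^2-1}\,\psi_1(z)-\frac{k(k+2z+2)}{4z^2(2z+1)}\\
&=e_k\psi_1(z)+\Big(e_{k+1}-\frac14\Big)\Big(\psi_1(z)-\frac1{z^2}\Big)\\
&=E_k+E_{k+1}-\tfrac14\psi_1(k+a+1).
\end{aligned}
$$

The first and last expressions also agree for $k=0$, because $e_1=\frac14$. Subtract this identity for $k$ from the one for $k+1$. By (1), the two terms with the factor $\frac14$ contribute $(2a+2k+2)^{-2}$, which turns $-\psi_1(2a+2k+2)$ into $-\psi_1(2a+2k+3)$. Hence, for $k\ge0$,

$$
W_{k+1}-W_k=E_{k+2}-E_k+\psi_1(2a+k+1)-\psi_1(2a+2k+1)-\psi_1(2a+2k+3).
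$$

For $k=2m$, the right side is the increment, from $m$ to $m+1$, of

$$
E_{2m}-\sum_{j=m}^{2m-1}\psi_1(2a+2j+1).
$$

This expression vanishes at $m=0$, so by (20) it equals $U_m$. With $n=m+a$, we have

$$
E_{2m}=\frac{m(2m+n-1)}{2m+2n-1}\,\psi_1(m+n),\qquad
\sum_{j=m}^{2m-1}\psi_1(2a+2j+1)=\sum_{j=0}^{m-1}\psi_1(2n+2j+1).
$$

This proves (A). ∎
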